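\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}%
  \z@{\medskipamount}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\f}{\mathbf{f}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Subhyperbolicity and the Collet--Eckmann condition]{Subhyperbolicity and the Collet--Eckmann condition in unicritical algebraic correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
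We determine all parameters at which the correspondence $z^r+c$, with $r>1$ rational, expands an orbifold metric near its Julia set. Siqueira had proved expansion at Misiurewicz points, where the critical point has exactly one bounded orbit and this orbit is strictly preperiodic. We then allow the postcritical set to be infinite and recurrent, and prove that exponential contraction of inverse images, with the optimal H\"older exponent $1/r$, is equivalent to the Collet--Eckmann condition.

Finally, we prove that this condition holds at every point of the Multibrot set that can be touched by a disk from outside. Expansion, and the equality of the Julia set with the filled Julia set, therefore hold on a dense subset of the boundary of every Multibrot set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Douady and Hubbard \cite{DH84} showed that a polynomial expands an orbifold metric near its Julia set exactly when each critical orbit is finite or tends to an attracting cycle, possibly at infinity. Siqueira \cite{Siq} brought orbifolds to the multivalued family $z^r+c$, with $r>1$ rational. He proved expansion, and the equality of the Julia set with the filled Julia set, when the critical point has only one bounded orbit and that orbit is strictly preperiodic.

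\paragraph{Main results.}
Theorem~\ref{t:sub} replaces this hypothesis by a necessary and sufficient condition. The critical point may have uncountably many bounded orbits, and some of them may stay away from the Julia set while others remain in it. Theorem~\ref{t:CE} treats parameters at which finitely many cone points do not suffice, and again gives an equivalence. Theorem~\ref{t:dense} shows that the parameters it covers are dense in the boundary of the Multibrot set. All three hold for every exponent.

\paragraph{Earlier work on correspondences.}
Hyperbolic members of the family were studied in \cite{ETDS22}. The expansion theorem of \cite{Siq} was applied in \cite{Siq2} to the similarity between Julia and Multibrot sets, under a transversality assumption that Mandap \cite{Man} has since verified for coprime exponents. Both papers keep the Misiurewicz hypothesis. When $r$ is an integer, the correspondence is a polynomial semigroup. In that case the description of the Julia set in Theorem~\ref{t:julia} is known from the work of Hinkkanen and Martin \cite{HM}, and subhyperbolic and semihyperbolic semigroups were studied by Sumi \cite{Sumi}.

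\paragraph{On the methods.}
For rational maps, exponential contraction under the Collet--Eckmann condition is due to Przytycki and to Graczyk and Smirnov; see \cite{Prz98,GS,PRS}. We use their shrinking neighborhoods. Two ingredients of that theory are missing here: inverse branches need not be univalent, and the Julia set is not forward invariant. Lemmas~\ref{l:koebe} and~\ref{l:id} take their place. We also adapt the counting of inverse branches of Lyubich \cite{Lyu} and Dinh \cite{Dinh}, a recurrence lemma of Przytycki \cite{Prz93}, and the derivative estimates of Levin, Przytycki and Shen \cite{LPS}. Lifting the inverse correspondence to the orbifold cover is the idea of \cite{Siq}.

\paragraph{Application to the Multibrot set.}
It is asked in \cite{Siq} whether Misiurewicz points are dense in the boundary of the Multibrot set. We do not settle that question. We prove the density of parameters at which expansion holds and, for integer $r$, of parameters with a nonrecurrent critical point. For $z^d+c$, almost every boundary point with respect to harmonic measure is Collet--Eckmann \cite{GSw,Smi}. Our argument is different, and applies to each point that has an exterior tangent disk.

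\section{Definitions and main results}\label{s:main}

Fix integers $p>q\ge2$, not necessarily coprime. Put $r=p/q$ and
\[
\f_c(z)=\{w\in\C:(w-c)^q=z^p\}.
\]
An \emph{orbit} is a sequence with $z_{j+1}\in\f_c(z_j)$. The \emph{derivative} along an orbit of length $n$ is
\[
D(z_0,\dots,z_n)=\prod_{j=0}^{n-1}r|z_j|^{r-1}.
\]
If no factor vanishes, this is the modulus of the derivative of the composition of the local branches. A cycle is \emph{repelling} or \emph{attracting} when its derivative is $>1$ or $<1$, respectively.

\begin{defi}[\bf Julia and Multibrot sets]
The \emph{filled Julia set} $K_c$ consists of the points that have a bounded infinite orbit. The \emph{Julia set} $J_c$ is the closure of the union of the repelling cycles. The \emph{Multibrot set} is $M=\{c:0\in K_c\}$.
\end{defi}

A \emph{critical orbit} is an orbit $c_0=c,c_1,c_2,\dots$, and we write $D_n=D(c_0,\dots,c_n)$. The \emph{postcritical set} $P_c$ is the union of all critical orbits. Thus $0\in P_c$ means that $0$ is periodic. Throughout, $E$ stands for either $J_c$ or $K_c$.

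\paragraph{Orbifold metrics.}
An \emph{orbifold metric} on an open set $V$ is a conformal metric $\rho(z)|dz|$ that is continuous and positive outside a finite set of \emph{cone points}. Near a cone point $a$ we require $\rho(z)\asymp|z-a|^{1/\nu(a)-1}$ for an integer $\nu(a)\ge2$. At other points we put $\nu=1$.

\begin{defi}[\bf Subhyperbolicity]
We call $\f_c$ \emph{subhyperbolic near $E$} if there are an orbifold metric on a neighborhood $V$ of $E$ and $\lambda>1$ such that
\begin{equation}\label{e:exp}
\rho(w)\,r|z|^{r-1}\ge\lambda\rho(z)
\end{equation}
whenever $z,w\in V$ are not cone points and $w\in\f_c(z)$.
\end{defi}

If $P_c$ is locally finite and $0\notin P_c$, the \emph{canonical orbifold metric} of \cite{Siq} is the hyperbolic metric of the orbifold $(\C,\nu)$, where $\nu(0)=q$, $\nu=p$ on $P_c$, and $\nu=1$ elsewhere.

\begin{thm}[\bf Subhyperbolicity]\label{t:sub}
Let $c\in\C$.
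\begin{enumerate}
\item[(a)] $\f_c$ is subhyperbolic near $J_c$ if and only if some neighborhood of $J_c$ contains only finitely many points of $P_c$, and $0\notin P_c\cap J_c$.
\item[(b)] $\f_c$ is subhyperbolic near $K_c$ if and only if $P_c\cap K_c$ is finite and $0\notin P_c$. In this case $J_c=K_c$, the set $P_c$ is locally finite, and the canonical orbifold metric satisfies \eqref{e:exp} for $w$ in any given compact set, with $\lambda>1$ depending on that set.
\end{enumerate}
\end{thm}

Every Misiurewicz point satisfies the condition in (b), so the theorem contains that of \cite{Siq}.

\begin{example}
Let $(p,q)=(4,2)$ and $c=i$, a parameter which is excluded in \cite{Siq}. We have
\[
\f_i(i)=\f_i(-i)=\{1+i,\,-1+i\},\qquad \f_i(\pm1+i)=\{-i,\,3i\},
\]
and all orbits of $3i$ escape. There are uncountably many bounded critical orbits, but $P_i\cap K_i$ has four points and does not contain $0$. Hence $\f_i$ expands the canonical orbifold metric and $J_i=K_i$.
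\end{example}

\paragraph{Expansion without a finiteness assumption.}
A \emph{lift of order $n$} of a path $\gamma$ is a sequence of paths $\gamma_0=\gamma,\gamma_1,\dots,\gamma_n$ with $\gamma_j(t)\in\f_c(\gamma_{j+1}(t))$. Let $d_n(x,s)$ be the supremum of $\diam\gamma_n$ over all lifts of all paths in the disk $B(x,s)$.

\begin{defi}[\bf Collet--Eckmann condition]
We call $\f_c$ \emph{Collet--Eckmann near $E$} if there are a neighborhood $V$ of $E$ and constants $\kappa>0$, $\lambda>1$ such that $D_n\ge\kappa\lambda^n$ for every critical orbit with $c_n\in V$.
\end{defi}

\begin{thm}[\bf Uniform contraction]\label{t:CE}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\f_c$ is Collet--Eckmann near $E$.
\item[(ii)] There are $\delta,C>0$ and $\mu>1$ such that
\[
d_n(x,s)\le C\mu^{-n}s^{1/r}\qquad(n\ge0,\ s\le\delta,\ \dist(x,E)<\delta).
\]
\end{enumerate}
If they hold for $E=K_c$, then $J_c=K_c$. If also $c\in M$, then $K_c=\overline{\bigcup_{n\ge0}\f_c^{-n}(0)}$.
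\end{thm}

\begin{remark}
The exponent $1/r$ is optimal when $c\in E$, since $d_1(c,s)\ge s^{1/r}$. Condition (ii) is a form of uniform expansion. For a small path near $E$, put $\|\gamma\|=\sup\mu^n\diam\gamma_n$, over all $n$ and all lifts. Then $\diam\gamma\le\|\gamma\|\le C'(\diam\gamma)^{1/r}$, and every lift satisfies $\|\gamma_1\|\le\|\gamma\|/\mu$.
\end{remark}

\paragraph{Parameters on the boundary.}
Call $c\in M$ \emph{exposed} if it lies on the boundary of an open disk disjoint from $M$. A point of $M$ nearest to a given point outside $M$ is exposed, so exposed points are dense in $\partial M$.

\begin{thm}[\bf Density]\label{t:dense}
If $c$ is exposed, then $\f_c$ is Collet--Eckmann near $K_c$. If in addition $q$ divides $p$, then $0\notin\overline{P_c}$. The equality $J_c=K_c$ holds on a dense $G_\delta$ subset of $\partial M$.
\end{thm}

The proofs rest on a description of the Julia set that needs no assumption on critical orbits.

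\begin{thm}[\bf Julia set]\label{t:julia}
Let $c\ne0$. A point belongs to $J_c$ if and only if $\bigcup_{n\ge0}\f_c^n(U)=\C$ for each of its neighborhoods $U$. The set $J_c$ is perfect, contains $\partial K_c$, and satisfies $\f_c^{-1}(J_c)\subset J_c$. It is the closure of the backward orbit of any of its points.
\end{thm}

\paragraph{Outline.}
Section~\ref{s:branch} sets up inverse branches and proves a distortion theorem for them. Theorem~\ref{t:julia} is proved in Section~\ref{s:julia}, Theorem~\ref{t:CE} in Section~\ref{s:CE}, Theorem~\ref{t:sub} in Section~\ref{s:sub}, and Theorem~\ref{t:dense} in Section~\ref{s:dense}.

\section{Inverse branches and distortion}\label{s:branch}

For $c=0$, the Julia set is the unit circle, $K_0$ is the closed unit disk, $P_0=\{0\}$, and Theorems~\ref{t:sub} and~\ref{t:CE} are checked directly. From now on $c\ne0$, and we drop it from the notation. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

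\paragraph{Escape.}
Fix $R>e^{2/(r-1)}$ so large that, for $|c'-c|\le1$, $|z|\ge R$ and $w\in\f_{c'}(z)$,
\begin{equation}\label{e:R}
|w|\ge2|z|,\qquad \bigl|\log|w|-r\log|z|\bigr|\le1.
\end{equation}
Write $\D_R=B(0,R)$. An orbit that ends in $\overline\D_R$ lies in $\overline\D_R$. The set $K$ is a compact subset of $\D_R$ and is \emph{backward invariant}, that is, $\f^{-1}(K)\subset K$. By K\"onig's lemma, all orbits of a point outside $K$ leave $\overline\D_R$ within a common time.

The correspondence maps open sets to open sets. Paths can be lifted, backward or forward, along any given orbit of one of their points.

\paragraph{Inverse branches.}
An \emph{inverse branch of order $n$} on a disk $U$ is a sequence of holomorphic maps $g_0=\mathrm{Id},g_1,\dots,g_n$ on $U$ such that $g_j(w)\in\f(g_{j+1}(w))$ and $g_0,\dots,g_{n-1}$ omit $c$. We usually name only $g_n$. An inverse branch is determined by the backward orbit of one point, and
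\[
|g_n'(w)|=1/D(g_n(w),\dots,g_0(w)).
\]
If $g_n$ omits $c$, it has $p$ prolongations to order $n+1$. If $g_n(y)=c$, then $y$ is the end of a critical orbit and $|g_n'(y)|=1/D_n$. By \eqref{e:R}, the inverse branches on a given disk are uniformly bounded.

When $r$ is not an integer, a root $\phi^{1/r}$ of a univalent function need not be univalent. Koebe's estimates survive in the following form.

\begin{lem}[\bf Distortion]\label{l:koebe}
There is $\kappa_0\in(0,1)$, depending only on $r$, such that every inverse branch $g$ on $U=B(x,s)$ is injective on $B(w,\kappa_0\dist(w,\partial U))$ for each $w\in U$. Consequently, with $A=4/\kappa_0$,
\[
\Bigl|\frac{g'(w)}{g'(x)}\Bigr|^{\pm1}\le\Bigl(1-\frac{|w-x|}{s}\Bigr)^{-A},
\]
and $g(B(w,t))\supset B(g(w),t|g'(w)|/4)$ for $t\le\kappa_0\dist(w,\partial U)$.
\end{lem}

\begin{proof}
The identity has the stated injectivity property, and $g_{j+1}$ is a branch of $(g_j-c)^{1/r}$. It is therefore enough to find $\kappa_0$ for which the property passes from any zero-free function $\phi$ to $\phi^{1/r}$.

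Suppose that this fails for constants $\kappa_k\to0$. After affine changes of variable we obtain zero-free functions $\phi_k=e^{\psi_k}$ on $B(0,1/\kappa_k)$, with $\psi_k(0)=0$. Each $\phi_k$ is injective on all disks $B(u,1-\kappa_k|u|)$, while $e^{\psi_k/r}$ is not injective on the unit disk $\D$.

The one-quarter theorem gives $|\psi_k'(u)|\le4/(1-\kappa_k|u|)$. By Montel's and Liouville's theorems, a subsequence of $\psi_k$ converges locally uniformly on $\C$ to a linear map $\alpha u$. If $|\alpha|>\pi$, then $e^{\alpha u}$ is nonconstant and not injective on $\D$, contrary to Hurwitz's theorem. Hence $|\alpha|\le\pi$, and $\diam\psi_k(\D)<2\pi r$ for large $k$. Since $\psi_k$ is injective on $\D$, so is $e^{\psi_k/r}$. This is a contradiction.

Bieberbach's inequality now gives $|g''/g'|\le A/\dist(\cdot,\partial U)$, which we integrate along a radius. The last assertion is the one-quarter theorem.
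\end{proof}

\paragraph{Encounters.}
Fix a backward orbit $x=x_0,x_1,\dots,x_n$ and a radius $\sigma$. Put $U_j=B\bigl(x,\frac{j+2}{j+1}\sigma\bigr)$, and start with $g_0=\mathrm{Id}$ on $U_0$. If $g_j$ is defined on $U_j$ and omits $c$ on $U_{j+1}$, prolong it to $g_{j+1}$ on $U_{j+1}$ with $g_{j+1}(x)=x_{j+1}$.

Either we reach $g_n$, which is then defined on $B(x,\sigma)$, or $g_j(y)=c$ for some $j<n$ and $y\in U_{j+1}$. In the second case we speak of an \emph{encounter at time $j$}. There is then also an encounter at every larger radius.

At an encounter, let $D_j$ be the derivative along the critical orbit ending at $y$. The ratio of the radii of $U_{j+1}$ and $U_j$ is $1-(j+2)^{-2}$, so Lemma~\ref{l:koebe} gives
\begin{equation}\label{e:enc}
|g_j'|\le\frac{(j+2)^{4A}}{D_j}\quad\text{on }U_{j+1}.
\end{equation}
Thus, if a path in $B(x,\sigma)$ starts at $x$ and is lifted along the given orbit, then
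\begin{equation}\label{e:sigma}
\gamma_{j+1}\subset B(0,\sigma'),\qquad(\sigma')^r=4\sigma(j+2)^{4A}/D_j.
\end{equation}

\section{Proof of Theorem \ref{t:julia}}\label{s:julia}

\begin{lem}\label{l:inf}
Every nonempty backward invariant set $Z$ is infinite.
\end{lem}

\begin{proof}
Suppose that $Z$ is finite. Count the pairs $(z,w)\ne(0,c)$ with $w\in Z\cap\f(z)$. This gives $p\,\#(Z{\setminus}\{c\})\le q\,\#(Z{\setminus}\{0\})$. Hence $c\in Z$, so $0\in Z$, and the inequality forces $\#Z=1$. But $c\ne0$.
\end{proof}

Let $O\ne\C$ be open and forward invariant. Its complement is infinite by Lemma~\ref{l:inf}, so $O$ carries a hyperbolic metric $\rho_O$, taken componentwise.

\begin{lem}\label{l:schwarz}
For $z\in O$ and $w\in\f(z)$ we have
\begin{equation}\label{e:schwarz}
\rho_O(w)\,r|z|^{r-1}\le\rho_O(z).
\end{equation}
Every component of $O$ that meets $K$ is contained in $K$.
\end{lem}

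\begin{proof}
The maximum of the left side over $w\in\f(z)$ is continuous in $z$ and vanishes at $z=0$. Near any other point it is a maximum of finitely many metrics of curvature $-1$. Ahlfors' lemma on ultrahyperbolic metrics \cite[Chapter~1]{Ahl} gives \eqref{e:schwarz}.

Join $z\in K$ to $z'$ by a smooth path in $O$, and lift this path forward along a bounded orbit of $z$. The hyperbolic lengths do not increase. The metric $\rho_O$ dominates that of a twice punctured plane, in which $\infty$ is at infinite distance. So the resulting orbit of $z'$ is bounded.
\end{proof}

Let $F$ be the union of all such sets $O$, and put $J^*=\C{\setminus}F$. A point lies in $J^*$ exactly when the forward images of each of its neighborhoods cover $\C$. The set $J^*$ is closed and backward invariant, so it is the closure of the backward orbit of any of its points.

Lemma~\ref{l:schwarz} gives $\partial K\subset J^*\subset K$. In particular $F\ne\C$, and the lemma applies to $F$ itself. By \eqref{e:schwarz}, $F$ contains no repelling cycle. Hence $J\subset J^*$.

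If $z_0$ were isolated in $J^*$, finitely many forward images of an isolating neighborhood would cover $\overline\D_R$. Then $J^*$ would lie in finitely many sets $\f^n(z_0)$, contrary to Lemma~\ref{l:inf}. So $J^*$ is perfect. The next lemma completes the proof.

\begin{lem}
Repelling cycles are dense in $J^*$.
\end{lem}

\begin{proof}
Choose $l$ with $\sum_{j>l}(q/p)^j<1/2$. Since $J^*$ is perfect, it suffices to find a repelling periodic point in each disk $U=B(z_0,s)\subset\D_R$ that has $z_0\in J^*$ and misses $\f^j(c)$ for $0\le j\le l$. Put $U'=B(z_0,s/2)$ and $U''=B(z_0,s/4)$.

A point has at most $q^n$ forward orbits of length $n$. Hence at most $q^n$ inverse branches of order $n$ on $U$ take any given value, and none takes the value $c$ if $n\le l$. It follows that there are at least $p^n/2$ inverse branches of order $n$ on $U$. It also follows that
\[
\sum_{g_n}\int_U|g_n'|^2\le\pi R^2q^n.
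\]
So for any fixed $\ell>0$, only $O(q^n)$ branches have $\diam g_n(U')\ge\ell$.

For each $y\in\overline\D_R$, choose $m$ and $x\in U''$ with $y\in\f^m(x)$. Take a disk $U_y$ centered at $y$ so small that $U_y{\setminus}\{y\}$ misses $\f^j(c)$ for $j<m$, and the component of $\f^{-m}(U_y)$ through $x$ lies in $U''$. Cover $\overline\D_R$ by finitely many $U_y$, and let $\ell$ be a Lebesgue number of the cover.

For large $n$, some $g_n(U')$ has diameter less than $\ell$ and contains none of the finitely many centers. It then lies in some $U_y{\setminus}\{y\}$. Prolonging by $m$ steps, we obtain an inverse branch $g_{n+m}\colon U'\to U''$. Its attracting fixed point lies on a repelling cycle.
\end{proof}

From now on $F=\C{\setminus}J$. Both choices of $E$ are compact, are backward invariant, and contain $J$.

\section{Proof of Theorem \ref{t:CE}}\label{s:CE}

We first examine how inverse branches could fail to contract.

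\begin{lem}\label{l:id}
Suppose that inverse branches $G_k$ of orders $m_k\ge1$ converge to the identity on a disk. Then there is a point $v\in J\cap(\overline P{\setminus}P)$ with the following property. For every $s>0$ there is $\epsilon>0$ such that, for arbitrarily large $j$, some path in $B(v,s)$ has a lift of order $n>j$ with $c\in\gamma_j$ and $\diam\gamma_n\ge\epsilon$.
\end{lem}

\begin{proof}
Since $P$ is countable, there is a ray $L$ that starts in the disk and misses $P$. Each $G_k$ continues analytically along $L$. Let $T$ be the set of $w\in L$ that have a neighborhood on which the $G_k$ are defined for large $k$ and converge to the identity. This set is open in $L$, contains the initial point, and is bounded by \eqref{e:R}. Let $v$ be the first point of $L$ outside $T$. By Vitali's theorem, there is no disk about $v$ on which $G_k$ is an inverse branch for all large $k$.

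Suppose that $v\in F$. Choose $s_0$ so small that the hyperbolic disk $U\subset F$ of radius $s_0$ about $v$ is simply connected. If $0\in F$, require also that the hyperbolic derivative of $\f$ be at most $1/2$ within distance $2s_0$ of $0$. Take $w\in T$ preceding $v$, with $[w,v]\subset U$.

Near $w$, the forward branches $H_k=G_k^{-1}$ converge to the identity, so their hyperbolic derivatives at $w$ tend to $1$. Each is a product of $m_k$ factors, all at most $1$ by \eqref{e:schwarz}. For large $k$, the first $m_k$ points of the orbit of $w$ are therefore at distance at least $2s_0$ from $0$. By \eqref{e:schwarz} again, the successive images of $U$ miss $0$, and $H_k$ extends to a holomorphic map $U\to F$. By Montel's and Vitali's theorems, $H_k\to\mathrm{Id}$ on $U$. Their inverses extend the $G_k$ to a fixed neighborhood of $[w,v]$, a contradiction. Hence $v\in J$.

Along a subsequence there are now points $y_k\to v$ and times $j_k<m_k$ such that the lift of $[v,y_k]$ determined by $G_k$ reaches $c$ at time $j_k$, over the endpoint $y_k$. As $y_k\in\f^{j_k}(c)$ and $v\notin P$, we have $j_k\to\infty$ and $v\in\overline P$. Given $s$, take two distinct points $w',w\in T\cap B(v,s)$ preceding $v$, in this order. For large $k$, the lift of $[w',v]\cup[v,y_k]$ of order $m_k$ has diameter at least $|w-w'|/2$.
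\end{proof}

\paragraph{Choice of constants.}
Assume (i), and fix $1<\theta<\lambda^{1/r}$. By \eqref{e:sigma}, an encounter with $y\in V$ satisfies
\begin{equation}\label{e:first}
\sigma'\le C_0\,\sigma^{1/r}\theta^{-j-1}.
\end{equation}

Suppose first that $c\in E$. Then $0\in E$. Also $0\notin P$, since a critical orbit through $0$ that ends at $c$ would have derivative zero. Consider an encounter with $x=0$ and $\sigma\le\delta_0$, where $\delta_0$ is small. The images of $y$ are close to $c$, so they lie in $V$ and $r|y|^{r-1}D_j\ge\kappa\lambda^{j+1}$. As $|y|<2\sigma$, we get
\[
(\sigma'/\sigma)^r\le C(j+2)^{4A}\lambda^{-j-1}.
\]
Since $0\notin P$, the time $j$ is large when $\delta_0$ is small. We may thus fix $\delta_0$ so that all these encounters satisfy
\begin{equation}\label{e:later}
\sigma'\le\tfrac14\,\sigma\,\theta^{-j-1}.
\end{equation}
Choose $\delta\le\delta_0$ so that the $3\delta$-neighborhood of $E$ lies in $V$ and $C_0\delta^{1/r}\le\delta_0/4$. Let $V_0$ be the $\delta/16$-neighborhood of $E$.

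If instead $c\notin E$, choose $\delta$ so that the $3\delta$-neighborhood of $E$ lies in $V$ and $C_0^r\delta<\dist(c,E)$. Define $V_0$ as before. There are then no encounters with $x\in V_0$ and $\sigma\le\delta$. Indeed, at radius $\delta$ the set $g_j(U_{j+1})$ would meet $E$ and lie in $B(c,C_0^r\delta)$.

Let $a_n$ be the supremum of $|g_n'(x)|$ over all $x\in E$ and all inverse branches of order $n$ on $B(x,\delta/4)$. Put
\[
b_n=\max_{0\le i\le n}a_i\theta^{i-n}.
\]
Both sequences are bounded, by Cauchy's estimate.

\begin{lem}\label{l:tel}
For $x\in V_0$ and $s\le\delta/4$ we have $d_n(x,s)\le Cs^{1/r}b_n$. Moreover, if a lift of a path in $B(x,s)$ has $c\in\gamma_j$ with $j<n$, then $\diam\gamma_n\le C\theta^{-j}$.
\end{lem}

\begin{proof}
After adding a segment, we may assume that the path starts at the center of the disk. Its lift then singles out a backward orbit of the center. When $c\in E$, we also prove
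\begin{equation}\label{e:zero}
d_n(0,s)\le C_1s\,b_n\qquad(s\le\delta_0/4).
\end{equation}

Consider the radii $\sigma=2^ks$ with $k\ge0$, up to $\delta$, or up to $\delta_0$ in the case of \eqref{e:zero}. If none has an encounter, then $g_n$ is defined on $B(x,\delta/2)$, respectively on $B(0,\delta_0/2)$. Lemma~\ref{l:koebe} then gives $\diam\gamma_n\le C_1sa_n$, with $C_1$ depending only on $A$.

Otherwise, take the least such $\sigma$ with an encounter, say at time $j$. We claim that
\[
\diam\gamma_n\le\frac{4s}{\sigma}\,d_{n-j-1}(0,\sigma').
\]
For $\sigma=s$ this follows from \eqref{e:sigma}. For $\sigma\ge2s$, the branch $g_n$ is defined on $B(x,\sigma/2)$. There $|g_n-g_n(x)|\le d_{n-j-1}(0,\sigma')$, by \eqref{e:sigma} applied to radial segments. The Schwarz lemma gives the claim.

We have $\theta^{-j-1}b_{n-j-1}\le b_n$ and $\sigma'\le\delta_0/4$. So \eqref{e:later} proves \eqref{e:zero} by induction on $n$. Then \eqref{e:first} and \eqref{e:zero} give
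\[
\diam\gamma_n\le4C_0C_1s\sigma^{1/r-1}b_n\le4C_0C_1s^{1/r}b_n,
\]
which is the first assertion.

If $c\in\gamma_j$, there is an encounter at radius $s$ at some time $j_1\le j$. Hence $\gamma_{j_1+1}\subset B(0,\delta_0\theta^{-j_1-1}/4)$. If $j_1<j$, repeat the argument at $0$ using \eqref{e:later}, and continue in this way. We arrive at $\gamma_{j+1}\subset B(0,\delta_0\theta^{-j-1}/4)$, and \eqref{e:zero} finishes the proof.
\end{proof}

\begin{lem}\label{l:decay}
There is $\mu>1$ such that $b_n\le C\mu^{-n}$.
\end{lem}

\begin{proof}
Let $g_n$ be an inverse branch on $B(x,\delta/4)$ with $x\in E$, and let $i\le n$. By Lemma~\ref{l:koebe}, $g_i$ maps $B(x,\delta/8)$ into the disk of radius $2^A|g_i'(x)|\delta/8$ about $g_i(x)\in E$. Lemma~\ref{l:tel} and Cauchy's estimate give
\begin{equation}\label{e:split}
|g_n'(x)|\le C_2|g_i'(x)|^{1/r}b_{n-i}\quad\text{whenever }|g_i'(x)|\le2^{-A}.
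\end{equation}

Suppose that $a_n\not\to0$. By \eqref{e:split}, there are branches of arbitrarily large order for which all the numbers $|g_i'(x)|$, $i\le n$, exceed a fixed positive constant. The maps $u\mapsto g_i(x+u)$ form a normal family. By the pigeonhole principle we can choose $i<i'$ in each branch of a subsequence so that both maps converge to the same limit $g$, with $g'(0)\ne0$. The inverse branches $g_{i'}\circ g_i^{-1}$ then converge to the identity near $g(0)$. Lemma~\ref{l:id} now contradicts the second assertion of Lemma~\ref{l:tel}. Thus $a_n\to0$.

Choose $N\ge1$ with $a_N\le2^{-A}$ and $C_2a_N^{1/r}\le1/2$. Then \eqref{e:split} gives $a_n\le b_{n-N}/2$ for $n\ge N$. The lemma follows by induction, with $\mu=\min\{\theta,2^{1/N}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CE}]
Lemmas~\ref{l:tel} and~\ref{l:decay} show that (i) implies (ii).

Assume (ii), and take a critical orbit with $\dist(c_n,E)<\delta$. Lift the segment $[c_n,c_n+s/2]$ to order $n+1$ along $c_n,\dots,c_0,0$, and let $s\to0$. If one of $c_0,\dots,c_{n-1}$ were zero, the last path would have diameter at least a constant times $s^{1/r^2}$, contrary to (ii). So its diameter is at least $(1+o(1))(s/2D_n)^{1/r}$. Hence $2D_n\ge C^{-r}\mu^{r(n+1)}$, which is (i).

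Now let $E=K$. We first show that $0\notin K\cap F$. Otherwise $c\in K\cap F$. As $\rho_F$ is bounded below on bounded sets, \eqref{e:schwarz} would bound $D_n$ along an infinite bounded critical orbit, contrary to (i).

Suppose that $x\in K\cap F$, and let $(x_n)$ be a bounded orbit of $x$. The components of $F$ through the $x_n$ lie in $K$ by Lemma~\ref{l:schwarz}, so they miss $0$. Hence the forward branches $H_n$ along this orbit are defined on a fixed disk about $x$. They take values in $K$, so they are equicontinuous. Lift a segment $\gamma$ of length $\delta/2$ starting at $x_n$ back along the orbit. Then $\gamma_n$ starts at $x$, and $\diam\gamma_n\to0$ by (ii). But $\gamma=H_n\circ\gamma_n$, contrary to equicontinuity.

Thus $J=K$. If $c\in M$, then $0\in J$, and the last assertion follows from Theorem~\ref{t:julia}.
\end{proof}

\section{Subhyperbolicity}\label{s:sub}

Consider the condition
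\begin{equation}\label{e:fin}
P\cap V\text{ is finite for some neighborhood }V\text{ of }E,\quad\text{and}\quad0\notin P\cap E.
\end{equation}
For $E=J$ this is the condition in Theorem~\ref{t:sub}(a). For $E=K$ it is equivalent to the condition in (b). Indeed, a periodic point lies in $K$. Also, if $P\cap K$ is finite, then $P{\setminus}K$ is the forward orbit of a finite set of escaping points, so $P$ is locally finite.

\begin{lem}\label{l:nec}
If $\f$ is subhyperbolic near $E$, then \eqref{e:fin} holds.
\end{lem}

\begin{proof}
Let $z,w\in V$ with $w\in\f(z)$, and compare the orders of the two sides of \eqref{e:exp} near this pair. We find $\nu(w)\ge\nu(z)$ if $z\ne0$, and $\nu(w)\ge r\nu(z)$ if $z=0$. So along an orbit that starts at $0$ and stays in $V$, all later points have $\nu>\nu(0)$. They are cone points, and they differ from $0$.

Let $X$ be the set of points that can be joined to $E$ by a path of $\rho$-length less than $s$. This is a neighborhood of $E$. For small $s$, both $X$ and $\f^{-1}(X)$ lie in $V$. A lift of such a path again has an endpoint in $E$, and is shorter by \eqref{e:exp}. Hence $\f^{-1}(X)\subset X$. Every point of $P\cap X$ is therefore reached from $0$ by an orbit in $V$, and so is a cone point other than $0$.
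\end{proof}

\begin{lem}\label{l:finCE}
If \eqref{e:fin} holds, then $\f$ is Collet--Eckmann near $E$.
\end{lem}

\begin{proof}
Shrink $V$ so that $P\cap V=P\cap E$. A critical orbit that ends in $V$ lies in this finite set, which does not contain $0$. Such an orbit decomposes into simple cycles and a remainder of bounded length. It thus suffices to show that each cycle in $P\cap E$ is repelling.

Let $x$ lie on such a cycle, of length $m$. The cycle contains neither $0$ nor $c$. Take a disk $U$ about $x$ with $U\cap P=\{x\}$. The backward orbit around the cycle defines inverse branches of all orders on $U$, because $g_j(y)=c$ would force $y=x$. These branches are uniformly bounded, so $|g_m'(x)|\le1$.

If equality held, a subsequence $g_{mn_k}$ would converge to a map with nonzero derivative at $x$. Then $g_{mn_{k+1}}\circ g_{mn_k}^{-1}\to\mathrm{Id}$ near $x$. By Lemma~\ref{l:id}, $P$ would accumulate at a point of $J$, contrary to \eqref{e:fin}.
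\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sub}]
Necessity is Lemma~\ref{l:nec}. Assume \eqref{e:fin}. By Lemma~\ref{l:finCE}, the conclusions of Theorem~\ref{t:CE} hold. In particular $J=K$ in case (b).

We choose a backward invariant open set $X\supset E$. In case (b), let $X=\C$. In case (a), fix $1<\mu_1<\mu$ and define, near $J$,
\[
\Delta(w)=\sup_{n\ge0}\ \mu_1^n\max\{\dist(z,J):z\in\f^{-n}(w)\}.
\]
By Theorem~\ref{t:CE}(ii), the $n$th term is at most $C(\mu_1/\mu)^n\dist(w,J)^{1/r}$. So $\Delta$ is continuous and vanishes exactly on $J$. Moreover, $\Delta(z)\le\Delta(w)/\mu_1$ for $z\in\f^{-1}(w)$. Let $X=\{\Delta<s\}$ with $s$ small. Then $\f^{-1}(X)$ is relatively compact in $X$, and $P\cap X=P\cap J$.

In both cases, define $\nu$ on $X$ by $\nu(0)=q$, $\nu=p$ on $P$, and $\nu=1$ elsewhere. Each component $X_1$ is a hyperbolic orbifold, being either bounded or a plane with cone points of orders $q\ge2$ and $p\ge3$. It has a universal branched covering $\varphi\colon\D\to X_1$ of local degree $\nu\circ\varphi$, and the Poincar\'e metric descends to a metric $\rho$; see \cite{DH93} and \cite[Appendix~E]{Mil}.

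The zeros of $\varphi-c$ have order $p$. Hence there are $p$ holomorphic functions $\psi\colon\D\to\f^{-1}(X)$ with $\psi^p=(\varphi-c)^q$. The local degree of $\psi$ is $q$ where $\psi=0$, and is $\nu\circ\varphi$ elsewhere. Since $\psi(u)\in P$ implies $\varphi(u)\in P$, this degree is always a multiple of $\nu\circ\psi$. So $\psi$ lifts to a holomorphic map $\Psi\colon\D\to\D$ into the universal covering of a component of $X$.

The map $\Psi$ is not an automorphism. In case (a) it is not onto, because $\f^{-1}(X)$ is relatively compact in $X$. In case (b) it has local degree $q\ge2$ on $\varphi^{-1}(0)$, because $\f^{-1}(0)$ contains no cone point. By the Schwarz--Pick lemma, the hyperbolic derivative of $\Psi$ is bounded away from $1$ on compact subsets of $\D$.

A compact subset of $X$ meets finitely many components, and is covered by the images of compact subsets of $\D$ under the corresponding maps $\varphi$. Every pair $(z,w)$ with $w\in\f(z)$ in this compact set has the form $(\psi(u),\varphi(u))$, with $u$ in one of those subsets and $\psi$ one of finitely many functions. This proves \eqref{e:exp} uniformly for $w$ in the compact set. Any relatively compact neighborhood of $E$ in $X$ serves as $V$.
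\end{proof}

\section{Proof of Theorem \ref{t:dense}}\label{s:dense}

In this section $c\in\partial M$. Lifting a segment shows that, for $w\in\f_c(z)$ and any $z',c'$, there is $w'\in\f_{c'}(z')$ with
\begin{equation}\label{e:lip}
|w-w'|\le r\max\{|z|,|z'|\}^{r-1}|z-z'|+|c-c'|.
\end{equation}
Put $\Lambda=1+r(R+1)^{r-1}$. An orbit $z_0,\dots,z_m$ in $\overline\D_R$ is then followed by an $\f_{c'}$-orbit of $z_0'$ within distance $\Lambda^m(|z_0-z_0'|+|c-c'|)$, provided this number is at most $1$.

\begin{lem}\label{l:trap}
\begin{enumerate}
\item[(a)] There are no $s\le R$ and $m\ge1$ such that every point of $\overline B(0,s)$ has an orbit of length $m$ ending in $B(0,s/2)$.
\item[(b)] There is $\kappa_1>0$ such that, for small $s$, an orbit of length $m\ge1$ with both ends in $\overline B(0,s)$ has $m\ge\kappa_1\log(1/s)$. In particular $0\notin P$.
\item[(c)] There is no attracting cycle.
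\end{enumerate}
\end{lem}

\begin{proof}
If (a) failed, then for all $c'$ near $c$ every point of $\overline B(0,s)$ would have an orbit returning to that disk. So $c$ would be interior to $M$.

For (b), let $x_0,\dots,x_m$ be the orbit. Each point of $\overline B(0,4s)$ has an image within $2(4s)^r$ of $x_1$. If $2\Lambda^{m-1}(4s)^r<s$, each such point has an orbit of length $m$ ending in $B(0,2s)$, contrary to (a).

By (b), an attracting cycle would miss $0$. It would then persist at some $c'\notin M$. There $P_{c'}\cap K_{c'}$ is empty, and Theorem~\ref{t:sub}(b) shows that all cycles are repelling.
\end{proof}

The next lemma adapts to correspondences an estimate from \cite{LPS}.

\begin{lem}\label{l:LPS}
For every $\epsilon>0$ there is $\kappa>0$ with the following property. Let $x_0,\dots,x_n$ be an orbit in $\overline\D_R$, and let $|x_m|$ be the least of $|x_0|,\dots,|x_{n-1}|$. Then both $D(x_0,\dots,x_m)$ and $D(x_{m+1},\dots,x_n)$ are at least $\kappa e^{-\epsilon n}$.
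\end{lem}

\begin{proof}
\emph{Step 1: returns.} We find $\delta_1>0$ such that, if $\delta\le\delta_1$ and $|x_0|,|x_k|\le\delta\le|x_j|$ for $0<j<k$, then
\begin{equation}\label{e:return}
\delta^{r-1}D(x_1,\dots,x_k)\ge e^{-\epsilon k}.
\end{equation}
For $j<k$, let $\tau_j\le\delta$ be the largest radius for which the inverse branch $g_j$ along the orbit is defined on $B(x_k,\tau_j)$. Thus $\tau_0=\delta$. For $y$ in this disk we have
\begin{equation}\label{e:notrap}
(\tau_j-|y-x_k|)\,|g_j'(y)|\le C\delta^r\quad\text{if }|g_j(y)-c|\le\delta^r.
\end{equation}
Otherwise, by Lemma~\ref{l:koebe}, the image of $g_j$ would contain $\overline B(c,(4\delta)^r)$. Every point of $\overline B(0,4\delta)$ would then reach $B(0,2\delta)$ in $j+1$ steps, contrary to Lemma~\ref{l:trap}(a).

Suppose that $\eta=\tau_{j+1}/\tau_j\le e^{-\epsilon/2}$. Then $g_j(y)=c$ for some $y$ with $|y-x_k|=\tau_{j+1}$. By \eqref{e:notrap} and Lemma~\ref{l:koebe}, there is $C_\epsilon\ge1$ with $|g_j'|\le C_\epsilon\delta^r/\tau_j$ on $\overline B(x_k,\tau_{j+1})$. Therefore
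\[
\delta^r\le|x_{k-j-1}|^r=|g_j(x_k)-c|\le C_\epsilon\eta\,\delta^r.
\]
So $\eta\ge1/C_\epsilon$ and $|x_{k-j-1}|\le C_\epsilon\delta$. By Lemma~\ref{l:trap}(b), there are at most $k/N$ such indices $j$, where $N=\kappa_1\log(1/(C_\epsilon\delta))$. The same lemma gives $k\ge N$. It follows that
\[
\tau_{k-1}\ge\delta e^{-\epsilon k/2}C_\epsilon^{-k/N}.
\]
Apply \eqref{e:notrap} with $j=k-1$ and $y=x_k$. This gives $D(x_1,\dots,x_k)\ge\tau_{k-1}/(C\delta^r)$, and \eqref{e:return} follows once $N$ is large.

\emph{Step 2: orbits away from zero.} We show that $D(x_0,\dots,x_k)\ge\kappa e^{-\epsilon k}$ if $|x_j|\ge\delta_1$ for all $j<k$. Put $S_j=\log D(x_0,\dots,x_j)+\epsilon j/2$. The increments of $S_j$ are bounded in modulus by a constant $L$.

If the inequality fails, then $S_k<\log\kappa$. For each integer $l\ge0$ with $l(L+3)\le\log(1/\kappa)$, let $j_l$ be the last index with $S_{j_l}\ge-l(L+3)$. The derivative along the first $i$ steps from $x_{j_l}$ is at most $e^{-\epsilon i/2}$. The derivative from $x_{j_l}$ to $x_{j_{l'}}$, for $l'>l$, is at most $e^{-3}$.

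The first bound makes the distortion summable. So there is $s_0$, depending only on $\epsilon$, $\delta_1$ and $\f$, such that the forward branches along the orbit are defined on $B(x_{j_l},s_0)$ with distortion at most $2$. If $\kappa$ is small, two of the points $x_{j_l}$ lie within $s_0/2$ of each other. The branch between them maps a disk compactly into itself, contrary to Lemma~\ref{l:trap}(c).

\emph{Step 3: decomposition.} Let $x_{m_1}$ have least modulus among the $x_j$ with $m<j<n$. If $|x_{m_1}|\le\delta_1$, apply \eqref{e:return} to $x_m,\dots,x_{m_1}$ with $\delta=|x_{m_1}|$, which is nonzero because $0\notin P$. The product of the factors $r|x_j|^{r-1}$ over $m<j\le m_1$ is thus at least $e^{-\epsilon(m_1-m)}$. Repeat from $m_1$ as long as possible, and apply Step~2 to what remains. This bounds $D(x_{m+1},\dots,x_n)$.

For $D(x_0,\dots,x_m)$, proceed in the same way to the left. If $x_{m'}$ has least modulus among the $x_j$ with $j<m$, and $|x_{m'}|\le\delta_1$, then \eqref{e:return} with $\delta=|x_{m'}|$ bounds the product over $m'\le j<m$.
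\end{proof}

Now let $c$ be exposed, and let $\Omega$ be a disk of diameter at most $1$ with $\Omega\cap M=\emptyset$ and $c\in\partial\Omega$. Let $c(t)\in\Omega$ be the point at distance $t$ from $c$ on the radius ending at $c$.

\begin{lem}\label{l:fast}
For small $t$, every $\f_{c(t)}$-orbit of $0$ that lies in $\overline\D_R$ has length at most $C\log(1/t)$.
\end{lem}

\begin{proof}
For parameters in $\Omega$, critical orbits miss $0$. So each infinite critical orbit at $c(t)$ continues to a sequence of holomorphic functions $\xi_n$ on $\Omega$. These escape locally uniformly. By \eqref{e:R}, the limit $h=\lim r^{-n}\log|\xi_n|$ is positive and harmonic on $\Omega$, and $h\le Cr^{-n}$ wherever $|\xi_n|\le R$.

At the center of $\Omega$ all critical orbits escape within a common time. Hence $h$ is bounded below there, independently of the orbit. Harnack's inequality gives $h(c(t))\ge\kappa t$. So $|\xi_n(c(t))|\le R$ implies $r^n\le C/t$.
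\end{proof}

\begin{lem}\label{l:expCE}
At an exposed point, $\f$ is Collet--Eckmann near $K$.
\end{lem}

\begin{proof}
Suppose not. There are finitely many critical orbits of each length, and their derivatives are nonzero. So there is a sequence of critical orbits in $\overline\D_R$, of lengths $n\to\infty$, with $D_n\le e^{o(n)}$.

For orbits of length at most $n+1$, the bounds in Lemma~\ref{l:LPS} can be written as $e^{-o(n)}$. Taking $x_0=0$ there, we see that
\begin{equation}\label{e:weak}
\text{critical orbits in $\overline\D_R$ of length at most $n$ have derivative at least }e^{-o(n)}.
\end{equation}
Let $\delta=|c_m|$ be the least of $|c_0|,\dots,|c_{n-1}|$. After passing to a subsequence, one of two cases occurs.

\emph{Case 1: $\delta\ge e^{-o(n)}$.} By Lemma~\ref{l:LPS}, every segment of the orbit has derivative at least $e^{-o(n)}$. As $D_n\le e^{o(n)}$, every segment also has derivative at most some $Q=e^{o(n)}\ge1$.

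Put $t=\delta/(n^3Q)$, and follow the orbit by a critical orbit of $\f_{c(t)}$ using \eqref{e:lip}. Let $e_j$ be the error at time $j$, so that $e_0=t$. As long as $e_j\le\delta/n$, we have
\[
e_{j+1}\le(1+1/n)^{r-1}\,r|c_j|^{r-1}e_j+t.
\]
By induction, $e_j\le e^{r-1}(n+1)Qt\le\delta/n$ for all $j\le n$ when $n$ is large. The perturbed orbit thus stays in $\overline\D_R$ for at least $n-1$ steps. Since $\log(1/t)=o(n)$, this contradicts Lemma~\ref{l:fast}.

\emph{Case 2: $\delta\le e^{-\alpha n}$ for a fixed $\alpha>0$.} Call an index $m$, depending on $n$, \emph{bad} if
\[
|c_m|\le e^{-\alpha n+o(n)}\quad\text{and}\quad D_{m+1}\le e^{o(n)}.
\]
The index of the minimum is bad, by Lemma~\ref{l:LPS}. We show that every bad index $m$ is preceded by a bad index $m'\ge0$. By Lemma~\ref{l:trap}(b) we then have $m-m'\ge\kappa_1\alpha n/2$, so a bounded number of repetitions gives a contradiction.

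Let $m$ be bad, and write $\delta=|c_m|$. Then $D_m\le\delta^{1-r}e^{o(n)}$. We claim that, for each fixed $0<\beta<\alpha/2$ and all large $n$, the inverse branch $g_m$ along the orbit is not defined on $B(c_m,\delta e^{\beta n})$.

Suppose that it is, for infinitely many $n$. By Lemma~\ref{l:koebe}, each $w$ with $|w-c|\le\delta^re^{\beta n/2}$ is the image under $g_m$ of a point within $4D_m|w-c|$ of $c_m$. Hence each $z$ with $|z|\le\delta e^{o(n)}$ has an orbit of length $m+1$ that ends at a point of modulus at most
\[
\delta+4D_m|z|^r\le\delta e^{o(n)}.
\]
For $t=\delta\Lambda^{-m-1}$, the same is true of $\f_{c(t)}$, with an additional error at most $\delta$. So for any fixed $k$ and large $n$, the point $0$ has an $\f_{c(t)}$-orbit of length $k(m+1)$ in $\overline\D_R$. On the other hand, Lemma~\ref{l:trap}(b) gives $\log(1/\delta)\le(m+1)/\kappa_1$, so $\log(1/t)\le C(m+1)$. For large $k$ this contradicts Lemma~\ref{l:fast}, and the claim is proved.

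By the claim, the backward orbit $c_m,\dots,c_0$ has an encounter at some time $j<m$, with a radius $\sigma$ satisfying $\delta\le\sigma\le\delta e^{o(n)}$. Its point $y$ has $|y|\le3\sigma$. Let $D_j'$ be the derivative along the critical orbit that ends at $y$. Prolong that orbit by one step and apply \eqref{e:weak}. This gives $r|y|^{r-1}D_j'\ge e^{-o(n)}$. By \eqref{e:enc},
\[
|g_j'|\le\delta^{r-1}e^{o(n)}\quad\text{on }U_{j+1}.
\]
Put $m'=m-j-1$. Then
\[
|c_{m'}|^r=|g_j(c_m)-g_j(y)|\le\delta^re^{o(n)},\qquad D_{m'+1}=D_m|g_j'(c_m)|\le e^{o(n)}.
\]
So $m'$ is bad, as required.
\end{proof}

\begin{lem}\label{l:nonrec}
If $c$ is exposed and $r$ is an integer, then $0\notin\overline P$.
\end{lem}

\begin{proof}
An orbit is now described by a sequence $\zeta$ of $q$th roots of unity, through $z_{j+1}=c'+\zeta_jz_j^r$. Put
\[
G_\zeta(c',z_0)=\lim r^{-n}\log^+|z_n|.
\]
This function is continuous and plurisubharmonic. It vanishes exactly when the orbit is bounded, and for $|c'-c|\le1$ it differs from $\log^+|z_0|$ by a uniformly bounded amount. The function $h(c')=G_\zeta(c',c')$ is subharmonic on $\C$, is at most $\log^+|c'|+C$, and is positive and harmonic on $\Omega$.

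Use the M\"obius coordinate $u$ that sends $\Omega$ to the right half-plane $\HH$, the point $c$ to $0$, and the center of $\Omega$ to $1$. It sends $\infty$ to $-1$. As in Lemma~\ref{l:fast}, we have $h(u)\ge\kappa\re u$ for $u\in\HH$ with $|u|\le1/2$, uniformly in $\zeta$. In the left half-plane, the maximum principle gives
\[
h(u)\le h(-\bar u)+\log\Bigl|\frac{u-1}{u+1}\Bigr|.
\]
For $|u|\le1/2$, the right side is at most $Ch(-\bar u)$.

A positive harmonic function on $\HH$ has integral at most $Cs^2h(s)$ over $\HH\cap B(0,2s)$. Indeed, this holds for $\re u$ and uniformly for the Poisson kernels. By the sub-mean value inequality,
\begin{equation}\label{e:double}
\sup_{|u|\le s}h(u)\le Ch(s)\qquad(0<s\le1/4).
\end{equation}
Also $h(Ls)\le Lh(s)$ for $L\ge1$, by Harnack's inequality.

Suppose that there are critical orbits with $c_n\to0$. Then $n\to\infty$, because $0\notin P$. Extend each of them to an infinite orbit, let $h$ be the associated function, and let $\xi_n(u)$ be the continuation of $c_n$. The difference $r^nh-\log^+|\xi_n|$ is uniformly bounded near $u=0$.

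Fix a large constant $L_0$. By continuity there is $s_n>0$ with $r^nh(s_n)=L_0$, and $s_n\to0$. By \eqref{e:double}, a subsequence of $\xi_n(s_nu)$ converges to an entire function $\phi$ with $\phi(0)=0$ and $|\phi(1)|>R$.

For any sequence $\zeta'$, the function $G_{\zeta'}(c,\phi(u))$ is a limit of positive harmonic functions on $\HH$, obtained by continuing the orbits with $\zeta'$ after time $n$. It is positive at $1$, hence on all of $\HH$. So $\phi(\HH)$ misses $K$.

Now $\phi(\HH)$ contains a small sector of angle $3\pi/4$ with vertex $0$. The set $K$ is invariant under rotation by $2\pi/p\le\pi/2$. It follows that $0$ is isolated in $K$. But $K=J$ by Lemma~\ref{l:expCE} and Theorem~\ref{t:CE}, and $J$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dense}]
The first two assertions are Lemmas~\ref{l:expCE} and~\ref{l:nonrec}. Repelling cycles persist under perturbation, and $K_c$ depends upper semicontinuously on $c$. So for each $k$, the set of parameters for which $K_c$ lies in the open $1/k$-neighborhood of $J_c$ is open. The intersection of these sets is $\{c:J_c=K_c\}$. By Theorem~\ref{t:CE} it contains every exposed point, and these are dense in $\partial M$.
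\end{proof}

\end{document}
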